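\documentclass[a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}

\begin{document}

\title[Aharonov--Bohm eigenvalues with arbitrary circulation]{Exact asymptotics for eigenvalues of Aharonov--Bohm operators with a moving pole and arbitrary circulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Dirichlet eigenvalues of an Aharonov--Bohm operator in a bounded planar domain as functions of the pole. For every non-integer circulation and every eigenvalue, simple or not, we prove that the variation vanishes to finite order, determine this order, and compute the leading homogeneous term. This turns the upper bound of Abatangelo, Felli, Noris and Nys into an asymptotic expansion and shows exactly when their exponent is attained. We deduce that multiple eigenvalues split completely along all but finitely many directions, which proves a conjecture of Abatangelo and Felli.
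\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

A magnetic flux $2\pi\alpha$, confined to a line which meets the plane $\R^2\simeq\C$ orthogonally at a point $a$, is described by the Aharonov--Bohm potential
\[
A_a(z)=\alpha\,\nabla\arg(z-a).
\]
Its curl vanishes away from the pole $a$. Nevertheless, if $\alpha\notin\Z$, the spectrum of $(i\nabla+A_a)^2$ in a domain containing $a$ depends on the position of the pole. Our purpose is to find the leading term of this dependence.

The Dirichlet eigenvalues are continuous in $a$, and real analytic where they are simple \cite{BNNT,Lena}. For half-integer $\alpha$, Abatangelo and Felli \cite{AF15,AF16} proved that the variation of a simple eigenvalue begins with a nonzero harmonic polynomial, whose degree is twice the vanishing order of the eigenfunction at the pole. The other circulations were studied by Abatangelo, Felli, Noris and Nys \cite{AFNN}. Their main theorem concerns a simple eigenvalue $\lambda_0$, in a simply connected domain, whose eigenfunction vanishes at the pole $0$ to order $|\alpha-k|$, $k\in\Z$. It states that
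\begin{equation}\label{eq:AFNN}
\lambda_a-\lambda_0=O(|a|^{d_*})\quad\text{as }a\to0,\qquad d_*=1+\lfloor2|\alpha-k|\rfloor .
\end{equation}
Felli, Noris and Siclari \cite{FNS} later obtained an expansion for colliding poles of any circulation. For one pole with $2\alpha\notin\Z$, their term has order $|a|^{2|\alpha-k|}$, so its coefficient vanishes by \eqref{eq:AFNN}. As far as we know, the true order, the leading term and the optimality of \eqref{eq:AFNN} have remained open.

Double eigenvalues with half-integer circulation were studied in \cite{AN,AF24}. In \cite{AF24} they are shown to split along the rays of certain cones, and splitting along almost every ray is conjectured.

Throughout the paper $\Omega\subset\C$ is bounded, open and connected, and $0\in\Omega$. By gauge invariance we take $\alpha\in(0,1)$; the value $\frac12$ is allowed. Let $H_a$ be the self-adjoint realization of $(i\nabla+A_a)^2$ with form domain
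\[
H^{1,a}_0(\Omega)=\{\varphi\in H^1_0(\Omega,\C):\varphi/|z-a|\in L^2(\Omega)\}.
\]
The form is closed on this space by the Hardy inequality of \cite{LW}. Let $\lambda^a_1\le\lambda^a_2\le\dots$ be the eigenvalues of $H_a$. We fix an eigenvalue
\[
\lambda_0=\lambda^0_{h+1}=\dots=\lambda^0_{h+N}
\]
of $H_0$, of multiplicity exactly $N\ge1$, and call $E$ its eigenspace.

We work with the multivalued functions $u=e^{-i\alpha\arg(z-a)}\varphi$, which we call \emph{twisted around $a$}. On them $H_a$ acts as $-\Delta$. We say that $u$ has \emph{finite energy} if $\nabla u$ and $u/|z-a|$ are square integrable near $a$. For $\lambda>0$, $\nu\in\R\setminus\Z$ and $z=re^{i\theta}$, let
\begin{equation}\label{eq:Phi}
\Phi_\nu(z)=\sum_{s\ge0}\frac{(-\lambda/4)^s\,z^{\nu+s}\,\bar z^{s}}{s!\,\Gamma(\nu+s+1)}
=\Big(\frac2{\sqrt\lambda}\Big)^{\nu}J_\nu(\sqrt\lambda\,r)\,e^{i\nu\theta}.
\end{equation}
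For integers $l\ge0$, the functions
\[
f_l=l!\,\Phi_{l+1-\alpha},\quad g_l=l!\,\overline{\Phi_{l+\alpha}},\qquad
f_l^\sharp=\frac{(-1)^l}{l!}\,\overline{\Phi_{\alpha-l-1}},\quad g_l^\sharp=\frac{(-1)^l}{l!}\,\Phi_{-l-\alpha}
\]
are twisted around $0$ and solve $-\Delta u=\lambda u$. The first two have finite energy and the last two do not. Take $\lambda=\lambda_0$. Every finite energy solution near $0$, in particular every $\psi\in E$, has an expansion
\[
\psi=\sum_{l\ge0}\big(x_l(\psi)f_l+y_l(\psi)g_l\big).
\]
With the convention $\min\emptyset=\infty$, we set
\[
m=\min\{l:x_l\not\equiv0\text{ on }E\},\qquad n=\min\{l:y_l\not\equiv0\text{ on }E\}.
\]
The least vanishing order in $E$ is $\min\{m+1-\alpha,n+\alpha\}$. This is the number $|\alpha-k|$ in \eqref{eq:AFNN}.

The leading term also involves global data. We shall see that for each $j<m$ there is a twisted solution $u_j$ of $-\Delta u=\lambda_0u$ in $\Omega\setminus\{0\}$, vanishing on $\partial\Omega$, such that $u_j-f_j^\sharp$ has finite energy. It is unique modulo $E$. Likewise, for $j<n$ there is a solution $v_j$ with singular part $g_j^\sharp$. The matrices
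\[
\gamma^+_{jl}=x_l(u_j-f_j^\sharp)\quad(j,l<m),\qquad \gamma^-_{jl}=y_l(v_j-g_j^\sharp)\quad(j,l<n)
\]
are well defined and Hermitian. We put $s_\pm=\min\{j+l:\gamma^\pm_{jl}\neq0\}$ and
\begin{equation}\label{eq:d}
d_0=m+n+1,\quad d_+=2n+2+s_+,\quad d_-=2m+2+s_-,\qquad d=\min\{d_0,d_+,d_-\}.
\end{equation}
Whenever the corresponding degree is finite, we define the following Hermitian forms on $E$, in which $x_m=x_m(\psi)$ and $y_n=y_n(\psi)$:
\begin{align*}
P_0(a)[\psi]&=\frac{2\Re\big(x_m\,\overline{y_n}\,a^{m+n+1}\big)}{m+n+1},\\
P_+(a)[\psi]&=-|y_n|^2\sum_{j+l=s_+}\frac{\gamma^+_{jl}\,\bar a^{\,n+j+1}a^{n+l+1}}{(n+j+1)(n+l+1)},\\
P_-(a)[\psi]&=-|x_m|^2\sum_{j+l=s_-}\frac{\gamma^-_{jl}\,a^{m+j+1}\bar a^{\,m+l+1}}{(m+j+1)(m+l+1)}.
\end{align*}
They are homogeneous polynomials in $(a,\bar a)$ of degrees $d_0,d_+,d_-$. Let $P(a)$ be $4\sin(\pi\alpha)$ times the sum of those whose degree equals $d$. Our main result needs no simplicity or nondegeneracy assumption.

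\begin{Theorem}\label{t:main}
The integer $d$ is finite and $P\not\equiv0$. If $\mu_1(a)\le\dots\le\mu_N(a)$ are the eigenvalues of $P(a)$ with respect to the $L^2$ scalar product of $E$, then
\[
\lambda^a_{h+j}=\lambda_0+\mu_j(a)+O(|a|^{d+1})\quad\text{as }a\to0,\qquad j=1,\dots,N.
\]
In particular, if $\lambda_0$ is simple, the variation vanishes to order exactly $d$, and its leading Taylor term is $P(a)[\psi]$, where $\psi$ is a normalized eigenfunction.
\end{Theorem}

For $\alpha=\frac12$, conjugation preserves $E$ and exchanges $x_l$ with $y_l$. Hence $m=n$, and we recover the harmonic polynomial of \cite{AF16}. For other circulations the leading term need not be harmonic. In general, conjugation replaces $\alpha$ by $1-\alpha$ and exchanges $m$ with $n$, so it suffices to compare with \eqref{eq:AFNN} when $\alpha<\frac12$.

\begin{Corollary}\label{c:simple}
Let $\alpha\in(0,\frac12)$, let $\lambda_0$ be simple and $\lambda_a=\lambda^a_{h+1}$. Let $x_l,y_l$ be the coefficients of a normalized eigenfunction.
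\begin{enumerate}[\rm(i)]
\item If $m=n$, then $d=d_*=2n+1$ and
\[
\lambda_a-\lambda_0=\frac{8\sin(\pi\alpha)}{2n+1}\Re\big(x_n\overline{y_n}\,a^{2n+1}\big)+O(|a|^{2n+2}).
\]
\item If $m>n$, then $d>d_*=2n+1$ and
\[
\lambda_a-\lambda_0=\frac{4\sin(\pi\alpha)}{n+1}\Big(\Re\big(x_{n+1}\overline{y_n}\,a^{2n+2}\big)-\frac{\gamma^+_{00}|y_n|^2}{n+1}|a|^{2n+2}\Big)+O(|a|^{2n+3}).
\]
\item If $m<n$, then $d\ge d_*=2m+2$, with equality if and only if $n=m+1$ or $\gamma^-_{00}\ne0$, and
\[
\lambda_a-\lambda_0=\frac{4\sin(\pi\alpha)}{m+1}\Big(\Re\big(x_m\overline{y_{m+1}}\,a^{2m+2}\big)-\frac{\gamma^-_{00}|x_m|^2}{m+1}|a|^{2m+2}\Big)+O(|a|^{2m+3}).
\]
\end{enumerate}
\end{Corollary}

All these cases occur, and no bound in terms of $|\alpha-k|$ alone can improve on \eqref{eq:AFNN}.

\begin{Theorem}\label{t:optimal}
Let $\alpha\in(0,1)\setminus\{\frac12\}$. Every pair $(m,n)$ of nonnegative integers is realized by a simple eigenvalue of $H_0$ in some smooth convex domain. For every $k\in\Z$ there is such an eigenvalue with vanishing order $|\alpha-k|$ and with $d=d_*$.
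\end{Theorem}

The form $P(a)$ has rank at most two, so Theorem \ref{t:main} gives a nonzero leading coefficient for at most two branches of a multiple eigenvalue. Every branch is described, up to a factor $1+O(|a|)$, by an explicit $N\times N$ matrix $M(a)$; see Proposition \ref{p:branches}. This leads to our last result.

\begin{Theorem}\label{t:split}
Let $\alpha\in(0,1)$.
\begin{enumerate}[\rm(i)]
\item For almost every $a\in\Omega$ all eigenvalues of $H_a$ are simple. No function $a\mapsto\lambda^a_j$ is constant on a nonempty open set.
\item There are a finite set $\Theta\subset\mathbb S^1$ and integers $d=\delta_1\le\dots\le\delta_N$ with the following property. For every compact $\mathcal K\subset\mathbb S^1\setminus\Theta$ there is $C>0$ such that, if $0<|a|<1/C$ and $a/|a|\in\mathcal K$, then $\lambda^a_{h+1},\dots,\lambda^a_{h+N}$ are simple, and the $j$-th largest of the numbers $|\lambda^a_{h+l}-\lambda_0|$ lies between $C^{-1}|a|^{\delta_j}$ and $C|a|^{\delta_j}$. The sum $\delta_1+\dots+\delta_j$ is the least vanishing order at $0$ of the $j\times j$ minors of $M(a)$.
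\end{enumerate}
\end{Theorem}

The case $\alpha=\frac12$, $N=2$ proves the conjecture in \cite[Section 1]{AF24}. It also shows that the splitting is uniform in closed cones avoiding $\Theta$; uniformity in cones is raised there as an open problem.

The proofs rest on two observations. First, displacing the pole is exactly equivalent to a linear relation between singular and regular coefficients at $0$, given by a Hilbert matrix which does not depend on $\lambda$. Second, the forms $\gamma^\pm$ are negative definite up to finitely many directions, and this makes $d$ finite.

Several tools come from earlier work. Expansions in the multivalued solutions \eqref{eq:Phi} are used in the deformation theory of Sato, Miwa and Jimbo \cite{SMJ}. Coefficients of singular solutions, such as $\gamma^\pm_{jl}$, form the $S$-matrix of Hillairet and Kokotov \cite{HK} for conical surfaces. First order formulas in terms of local coefficients appear in \cite{HKK} for a moving branch point and in \cite{BP} for half-integer flux, and the product $x_0\overline{y_0}$ occurs in the boundary term computed in \cite[Section 2]{AFNN}. The reduction to $E$ is a Schur complement argument.

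Section \ref{s:local} treats local expansions and the displacement of the pole. Section \ref{s:red} reduces the problem to $E$. Theorem \ref{t:main} and its corollary are proved in Section \ref{s:lead}, Theorem \ref{t:split} in Section \ref{s:split}, and Theorem \ref{t:optimal} in Section \ref{s:ex}.

\medskip\noindent{\bf Notation.}
\begin{itemize}
\item[-] $D_r$ is the open disk of radius $r$ centered at $0$. The statements are covariant under dilations, so in Sections \ref{s:local}--\ref{s:split} we assume $\overline{D_2}\subset\Omega$.
\item[-] $c=4\sin(\pi\alpha)$ and $\mathcal H=\ell^2\oplus\ell^2$, with indices starting at $0$. Scalar products are linear in the first argument.
\item[-] A \emph{solution} is a twisted solution of $-\Delta u=\lambda u$.
\item[-] For $|z|>|a|$ we identify functions twisted around $a$ and around $0$ by $(z-a)^\nu=z^\nu(1-a/z)^\nu$.
\end{itemize}

\section{Local expansions of solutions}\label{s:local}

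\subsection{Regular and singular coefficients}
We can write \eqref{eq:Phi} as
\begin{equation}\label{eq:series}
\Phi_\nu(z)=\frac{z^\nu}{\Gamma(\nu+1)}\sum_{s\ge0}\frac{(-\lambda r^2/4)^s}{s!\,(\nu+1)\cdots(\nu+s)}.
\end{equation}
If $\nu\in\Z\pm\alpha$, then $|(\nu+1)\cdots(\nu+s)|\ge\alpha(1-\alpha)$. Together with the reflection formula for $\Gamma$, this gives
\begin{equation}\label{eq:size}
|f_l|+|g_l|\le Cr^{l},\qquad |f_l^\sharp|+|g_l^\sharp|\le Cr^{-l}.
\end{equation}
Here $C$ is independent of $l$ and locally uniform in $r>0$ and in $\lambda$, even for complex $\lambda$. Each space derivative costs at most a factor $C(l+1)$.

For two solutions in an annulus $r_1<|z|<r_2$ we set
\[
\omega(u,v)=\int_{\partial D_r}\big(\bar v\,\partial_ru-u\,\partial_r\bar v\big)\,ds .
\]
By Green's formula, $\partial D_r$ may be replaced by any homotopic curve, with the normal derivative in place of $\partial_r$.

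The functions $f_l$ and $f_l^\sharp$ have real radial profiles and the same angular factor $e^{i\nu\theta}$, where $\nu=l+1-\alpha$. Letting $r\to0$ in \eqref{eq:series}, we find
\[
\omega(f_l,f_l^\sharp)=\frac{4\pi\nu\,(-1)^l}{\Gamma(1+\nu)\Gamma(1-\nu)}=4(-1)^l\sin(\pi\nu)=c .
\]
The same computation with $\nu=l+\alpha$ gives $\omega(g_l,g_l^\sharp)=c$. By separation of variables, every solution in the annulus has a unique expansion
\begin{equation}\label{eq:exp}
u=\sum_{l\ge0}\big(x_lf_l+y_lg_l\big)+\sum_{l\ge0}\big(\xi_lf_l^\sharp+\eta_lg_l^\sharp\big).
\end{equation}
We write $\rho(u)=(x,y)$ and $\sigma(u)=(\xi,\eta)$. Then
\begin{equation}\label{eq:omega}
\omega(u,v)=c\,\big(\langle\rho(u),\sigma(v)\rangle-\langle\sigma(u),\rho(v)\rangle\big).
\end{equation}
Pairing $u$ with the basis functions and using \eqref{eq:size}, we get, for every $r\in(r_1,r_2)$,
\[
|x_l|+|y_l|=O\big((l+1)r^{-l}\big),\qquad |\xi_l|+|\eta_l|=O\big((l+1)r^{l}\big).
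\]
So the series in \eqref{eq:omega} converge absolutely. The first sum in \eqref{eq:exp} is a finite energy solution in $0<|z|<r_2$, and the second is a solution in $|z|>r_1$. When $r_1=0$, the solution $u$ has finite energy if and only if $\sigma(u)=0$. In particular $\omega$ vanishes on pairs of finite energy solutions with the same pole.

\subsection{Displacement of the pole}
For $|a|<\frac18$ we define operators on $\ell^2$ and on $\mathcal H$ by
\begin{equation}\label{eq:K}
T(a)=\Big(\frac{a^{j+l+1}}{j+l+1}\Big)_{j,l\ge0},\qquad K(a)(x,y)=\big(T(\bar a)y,\;T(a)x\big).
\end{equation}
The operator $K(a)$ is self-adjoint, and the sum of the moduli of its entries is $O(|a|)$.

\begin{Lemma}\label{l:move}
Let $|a|<\frac18$ and let $u$ be a solution in $\frac12<|z|<2$. Then $u$ extends to a finite energy solution in $D_2\setminus\{a\}$, twisted around $a$, if and only if
\begin{equation}\label{eq:rel}
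\sigma(u)=-K(a)\rho(u).
\end{equation}
\end{Lemma}

\begin{proof}
For $\nu\in\Z-\alpha$ let
\[
\Phi^a_\nu(z)=\sum_{s\ge0}\frac{(-\lambda/4)^s\,(z-a)^{\nu+s}\,\bar z^{s}}{s!\,\Gamma(\nu+s+1)} .
\]
Since $\Delta=4\partial_z\partial_{\bar z}$, this is a solution in $\C\setminus\{a\}$, twisted around $a$. It has finite energy if $\nu>0$. For $|a|<|z|$ it is holomorphic in $a$, and $\partial_a\Phi^a_\nu=-\Phi^a_{\nu-1}$. Taylor's formula therefore gives $\Phi^a_{-\alpha}=\sum_ja^jg_j^\sharp$.

Consider the finite energy solution
\[
f_l^a=l!\sum_{s=0}^l\frac{a^s}{s!}\,\Phi^a_{l-s+1-\alpha}.
\]
We have $f_l^0=f_l$. When we differentiate in $a$ the sum telescopes, and $\partial_af_l^a=-a^l\Phi^a_{-\alpha}$. Integrating, we obtain
\[
f_l^a=f_l-\sum_{j\ge0}\frac{a^{j+l+1}}{j+l+1}\,g_j^\sharp\qquad\text{in }|z|>|a|.
\]
If we replace $\alpha$ by $1-\alpha$ and conjugate, we obtain a finite energy solution which equals $g_l-\sum_jT(\bar a)_{jl}f_j^\sharp$ in $|z|>|a|$. Thus, for each standard basis vector $e$ of $\mathcal H$, there is a finite energy solution $v_e$ with pole $a$ such that $\rho(v_e)=e$ and $\sigma(v_e)=-K(a)e$.

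If $u$ extends as in the statement, then \eqref{eq:omega} gives
\[
0=\omega(u,v_e)=-c\,\langle\sigma(u)+K(a)\rho(u),e\rangle
\]
for all $e$. This is \eqref{eq:rel}.

Conversely, assume \eqref{eq:rel}. Let $v$ be one of the translates $f_l(\cdot-a)$, $g_l(\cdot-a)$. By the first part, $v$ satisfies \eqref{eq:rel} too. Since $K(a)$ is self-adjoint, $\omega(u,v)=0$. These pairings are $-c$ times the singular coefficients in the expansion of $u$ centered at $a$, in the annulus $\frac34<|z-a|<\frac32$. That expansion thus has only regular terms, and it provides the extension.
\end{proof}

\section{Reduction to the limit eigenspace}\label{s:red}

Let $I\subset(0,\infty)$ be a compact interval centered at $\lambda_0$ and containing no other eigenvalue of $H_0$. In this section $\lambda\in I$. Let $\Pi$ be the orthogonal projection onto $E$, and let $R=(H_0-\lambda)^{-1}(1-\Pi)$ be the reduced resolvent.

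Fix a smooth radial cut-off $\chi$, equal to $1$ in $D_{4/3}$ and supported in $D_{5/3}$. For $\sigma=(\xi,\eta)\in\mathcal H$ we set
\[
S\sigma=\sum_{l\ge0}\big(\xi_lf_l^\sharp+\eta_lg_l^\sharp\big),\qquad F\sigma=2\nabla\chi\cdot\nabla S\sigma+(\Delta\chi)S\sigma .
\]
By \eqref{eq:size}, $S\sigma$ is a solution in $|z|>1$, and $F\sigma=(\Delta+\lambda)(\chi S\sigma)$ there. The operator $F:\mathcal H\to L^2(\Omega)$ is bounded. Its adjoint involves only the values of a function on $\frac43\le|z|\le\frac53$.

Let $u$ be a solution in $1<|z|<2$. Green's formula in $|z|>\frac54$ gives $\langle u,F\sigma\rangle=\omega(u,S\sigma)=c\langle\rho(u),\sigma\rangle$, that is,
\begin{equation}\label{eq:Fstar}
F^*u=c\,\rho(u).
\end{equation}
In the same way,
\[
\langle\chi S\sigma,F\sigma'\rangle-\langle F\sigma,\chi S\sigma'\rangle=\omega(S\sigma,S\sigma')=0,
\]
so $F^*\chi S$ is bounded and self-adjoint. We define
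\[
B=c^{-1}F^*|_E:E\to\mathcal H,\qquad G=c^{-1}\big(F^*\chi S+F^*RF\big):\mathcal H\to\mathcal H .
\]
Both are real analytic in $\lambda\in I$, and $G$ is self-adjoint. By \eqref{eq:Fstar}, $B\psi=\rho(\psi)$ when $\lambda=\lambda_0$.

\begin{Lemma}\label{l:ext}
Let $0\le r_1<1$, and let $\sigma\in\mathcal H$ be such that $S\sigma$ converges in $|z|>r_1$. The solutions $u$ in $\Omega\setminus\overline{D_{r_1}}$ which vanish on $\partial\Omega$ and satisfy $\sigma(u)=\sigma$ are exactly the functions
\[
u=\chi S\sigma+\psi+RF\sigma,\qquad\text{where }\psi\in E\text{ and }(\lambda-\lambda_0)\psi=-c\,B^*\sigma .
\]
The vector $\psi$ is determined by $u$, and $\rho(u)=B\psi+G\sigma$.
\end{Lemma}

\begin{proof}
Given $u$, put $w=u-\chi S\sigma$. In $r_1<|z|<\frac43$ this is the regular part of \eqref{eq:exp}. So $w$ extends to an element of the domain of $H_0$, with $(H_0-\lambda)w=F\sigma$. Conversely, every such $w$ is a finite energy solution in $D_{4/3}$, and $u=\chi S\sigma+w$ has the required properties.

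With $\psi=\Pi w$, the equation for $w$ is equivalent to
\[
w=\psi+RF\sigma,\qquad(\lambda_0-\lambda)\psi=\Pi F\sigma=c\,B^*\sigma .
\]
The formula for $\rho(u)$ follows from \eqref{eq:Fstar}.
\end{proof}

For small $|a|$ we introduce the self-adjoint operator on $E$
\begin{equation}\label{eq:M}
M(a,\lambda)=c\,B^*K(a)\big(1+GK(a)\big)^{-1}B=c\sum_{s\ge0}(-1)^sB^*K(a)\big(GK(a)\big)^sB ,
\end{equation}
and we write $M(a)=M(a,\lambda_0)$. The function $M$ is real analytic, and $\|M\|+\|\partial_\lambda M\|\le C|a|$.

\begin{Proposition}\label{p:branches}
Let $\tau_1(a)\le\dots\le\tau_N(a)$ be the eigenvalues of $M(a)$. Then, as $a\to0$,
\[
\lambda^a_{h+j}-\lambda_0=\big(1+O(|a|)\big)\,\tau_j(a),\qquad j=1,\dots,N.
\]
Moreover, the symmetric polynomials in $\lambda^a_{h+1},\dots,\lambda^a_{h+N}$ are real analytic near $a=0$.
\end{Proposition}

\begin{proof}
Write $K=K(a)$. By Lemma \ref{l:move} and unique continuation, restriction identifies $\ker(H_a-\lambda)$ with the space of solutions in $\Omega\setminus\overline{D_{1/2}}$ which vanish on $\partial\Omega$ and satisfy \eqref{eq:rel}. If $\sigma=-K\rho$ with $\rho\in\mathcal H$, its entries are $O(|a|^l)$, so $S\sigma$ converges in $|z|>\frac12$. By Lemma \ref{l:ext}, the space above is therefore isomorphic to the space of triples $(\psi,\rho,\sigma)\in E\times\mathcal H\times\mathcal H$ such that
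\[
\sigma=-K\rho,\qquad\rho=B\psi+G\sigma,\qquad(\lambda-\lambda_0)\psi=-c\,B^*\sigma .
\]
The first two equations give $\rho=(1+GK)^{-1}B\psi$. Hence
\begin{equation}\label{eq:ker}
\dim\ker(H_a-\lambda)=\dim\ker\big(\lambda-\lambda_0-M(a,\lambda)\big)\qquad\text{for }\lambda\in I.
\end{equation}

The ordered eigenvalues $\tau_j(a,\lambda)$ of $M(a,\lambda)$ are $O(|a|)$, and they are Lipschitz in $\lambda$ with constant $C|a|$. For small $|a|$, each equation $\lambda-\lambda_0=\tau_j(a,\lambda)$ thus has exactly one root in $I$, and the roots are nondecreasing in $j$. By \eqref{eq:ker} they are the eigenvalues of $H_a$ in $I$, with multiplicity. Since each function $a\mapsto\lambda_l^a$ is continuous \cite[Theorem 1.2]{Lena}, the $j$-th root is $\lambda^a_{h+j}$. The Lipschitz bound now gives
\[
|\lambda^a_{h+j}-\lambda_0-\tau_j(a)|\le C|a|\,|\lambda^a_{h+j}-\lambda_0|,
\]
which is the first claim.

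The analytic function $\det(\lambda-\lambda_0-M(a,\lambda))$ equals $(\lambda-\lambda_0)^N$ at $a=0$. By the Weierstrass preparation theorem it is a unit times a monic polynomial of degree $N$ in $\lambda$, with coefficients analytic in $a$. By \eqref{eq:ker}, each $\lambda^a_{h+j}$ is a root whose order is at least its multiplicity as an eigenvalue. So the polynomial is $\prod_j(\lambda-\lambda^a_{h+j})$.
\end{proof}

\section{The leading term of the eigenvalue variation}\label{s:lead}

In this section $\lambda=\lambda_0$. Let $(e_j)$ be the standard basis of $\ell^2$. If $j<m$, then $B^*(e_j,0)=0$. Lemma \ref{l:ext} with $r_1=0$ shows that $u_j$ exists and is unique modulo $E$, and that
\[
\gamma^+_{jl}=\langle G(e_j,0),(e_l,0)\rangle\qquad(j,l<m).
\]
In the same way $\gamma^-_{jl}=\langle G(0,e_j),(0,e_l)\rangle$ for $j,l<n$. In particular, both matrices are Hermitian.

\subsection{Finiteness of the order}

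\begin{Lemma}\label{l:finite}
Let $\overline\Omega\subset D_L$. Then $d\le2\min\{m,n\}+C<\infty$, where $C$ depends only on $\alpha$ and $\lambda_0L^2$.
\end{Lemma}

\begin{proof}
If $m=n=\infty$, all elements of $E$ vanish near $0$, which contradicts unique continuation. After a conjugation we may thus assume that $n\le m$ and $n<\infty$. We write
\[
\mathcal Q_U(u,v)=\int_U\big(\nabla u\cdot\nabla\bar v-\lambda_0u\bar v\big).
\]
The space of finite energy twisted $H^1$ functions on $D_L$, with no boundary condition, embeds compactly in $L^2$. So $\mathcal Q_{D_L}$ is nonnegative on a subspace of some finite codimension $N_L$.

By dominated convergence, the sum in \eqref{eq:series} with $\nu=\alpha-j-1$ tends to $1$ in $C^1([0,L])$ as $j\to\infty$. Hence there is $j_0$ such that
\begin{equation}\label{eq:sign}
\int_{\partial D_L}\overline{f_j^\sharp}\,\partial_rf_j^\sharp\,ds<0\qquad\text{for all }j\ge j_0 .
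\end{equation}
Both $N_L$ and $j_0$ depend only on $\alpha$ and $\lambda_0L^2$. Let $j_1=j_0+N_L$. If $m\le j_1$, then $d\le d_0\le2n+1+j_1$ and we are done.

Assume that $m>j_1$. For $\xi=(\xi_{j_0},\dots,\xi_{j_1})\in\C^{N_L+1}$ we set
\[
V=\sum_j\xi_jf_j^\sharp,\qquad u=\sum_j\xi_ju_j,\qquad w=u-V,
\]
where $u$ is extended by zero outside $\Omega$. Then $w$ is a finite energy twisted $H^1$ function on $D_L$. Let $U=D_L\setminus\overline{D_1}$. Since $u$ vanishes on $\partial\Omega$ in the $H^1_0$ sense and $V$ is a solution in $\C\setminus\{0\}$, integration by parts gives
\begin{align*}
\mathcal Q_U(u,u)&=-\int_{\partial D_1}\bar u\,\partial_ru,&
\mathcal Q_U(V,V)&=\int_{\partial D_L}\bar V\partial_rV-\int_{\partial D_1}\bar V\partial_rV,\\
\mathcal Q_U(V,u)&=-\int_{\partial D_1}\bar u\,\partial_rV,&
\mathcal Q_{D_1}(w,w)&=\int_{\partial D_1}\bar w\,\partial_rw .
\end{align*}
Combining these identities, we get $\mathcal Q_{D_L}(w,w)=\int_{\partial D_L}\bar V\partial_rV-\omega(u,V)$. By \eqref{eq:omega}, this reads
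\begin{equation}\label{eq:key}
-c\sum_{j,l}\gamma^+_{jl}\,\xi_j\overline{\xi_l}=\mathcal Q_{D_L}(w,w)-\int_{\partial D_L}\bar V\partial_rV\,ds .
\end{equation}
The map $\xi\mapsto w$ is linear on a space of dimension $N_L+1$, so we can choose $\xi\neq0$ with $\mathcal Q_{D_L}(w,w)\ge0$. By \eqref{eq:sign} and the orthogonality of the angular modes, the right hand side of \eqref{eq:key} is then positive. Hence $\gamma^+_{jl}\ne0$ for some $j,l\le j_1$, and $d\le d_+\le2n+2+2j_1$.
\end{proof}

\subsection{Expansion of the reduced matrix}
We identify Hermitian forms on $E$ with self-adjoint operators.

\begin{Lemma}\label{l:P}
We have $M(a)=P(a)+O(|a|^{d+1})$. Moreover $P\not\equiv0$, and the coefficient of each monomial $a^j\bar a^{\,l}$ in $P$ is an operator of rank at most one.
\end{Lemma}

\begin{proof}
We expand $\langle M(a)\psi,\psi\rangle$ by means of \eqref{eq:M} and the standard basis of $\mathcal H$. The entries of $B\psi=(x,y)$ and of $G$ are bounded, and the moduli of the entries of $K(a)$ have sum $O(|a|)$. So we obtain an absolutely convergent series of monomials in $(a,\bar a)$.

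Each term is a chain. It starts with a coordinate of $(x,y)$, of index $p$. It passes alternately through $s+1$ entries of $K(a)$ and $s$ entries of $G$. It ends with the conjugate of a coordinate of $(x,y)$, of index $p'$. By \eqref{eq:K} its degree is
\[
s+1+p+p'+(\text{sum of the row and column indices of its entries of }G).
\]
We distinguish three kinds of nonzero chains.

\emph{One end is a coordinate of $x$ and the other of $y$.} The degree is at least $d_0$. Equality requires $s=0$ and the end coordinates $x_m$, $y_n$. These terms add up to $c\,P_0$.

\emph{Both ends are coordinates of $y$.} The operator $K(a)$ interchanges the two summands of $\mathcal H$. If the chain contained no entry $\langle G(e_j,0),(e_l,0)\rangle$, every factor $K(a)$ would lead to the first summand, and the chain would end with a coordinate of $x$. So it contains such an entry, and $s\ge1$. If $j\ge m$ or $l\ge m$, the degree is at least $2n+2+m>d_0$. Otherwise the entry is $\gamma^+_{jl}$, so $j+l\ge s_+$ and the degree is at least $d_+$. Equality requires $s=1$, $p=p'=n$ and $j+l=s_+$. These terms add up to $c\,P_+$.

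\emph{Both ends are coordinates of $x$.} Symmetrically, the degree is either larger than $d_0$ or at least $d_-$, and the terms realizing $d_-$ in the latter case add up to $c\,P_-$.

Thus there are no terms of degree less than $d$, and those of degree $d$ add up to $P$.

Since $d_++d_-\ge2d_0+2$ and $d$ is finite, at most one of $P_+,P_-$ enters $P$. All monomials of $P_\pm$ are divisible by $a\bar a$, whereas $P_0$ contains only $a^{d_0}$ and $\bar a^{\,d_0}$. So there is no cancellation. Each coefficient of $P$ is a multiple of one of the forms $x_m\overline{y_n}$, $y_n\overline{x_m}$, $|x_m|^2$, $|y_n|^2$, which have rank one. By the definitions of $m$, $n$ and $s_\pm$, at least one coefficient is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Lemmas \ref{l:finite} and \ref{l:P} show that $d<\infty$ and $P\not\equiv0$. By Lemma \ref{l:P} and the min-max principle, $\tau_j(a)=\mu_j(a)+O(|a|^{d+1})$. Since $\mu_j(a)=O(|a|^d)$, the expansion follows from Proposition \ref{p:branches}.
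\end{proof}

\begin{proof}[Proof of Corollary \ref{c:simple}]
Let $\alpha<\frac12$. If $m\ge n$, the vanishing order is $n+\alpha$ and $d_*=2n+1$. If $m<n$, it is $m+1-\alpha$ and $d_*=2m+2$. The statements now follow from \eqref{eq:d} and Theorem \ref{t:main}. Note that $x_{n+1}=0$ if $m>n+1$, and $y_{m+1}=0$ if $n>m+1$.
\end{proof}

\section{Splitting of multiple eigenvalues}\label{s:split}

\begin{proof}[Proof of Theorem \ref{t:split}]
Fix $j$ and a nonempty open set $U\subset\Omega$. By continuity of the eigenvalues, the multiplicity of $\lambda^a_j$ is upper semicontinuous in $a$. So it is constant near a point where it attains its minimum $N'$ over $U$.

We apply Theorem \ref{t:main} with this point as the origin. The $N'$ branches coincide nearby. By homogeneity, all eigenvalues of $P(a)$ coincide for every $a$. Then $P(a)$ is a multiple of the identity, and so are all its coefficients. One of them has rank one by Lemma \ref{l:P}, so $N'=1$. As $P\not\equiv0$, the function $\lambda^a_j$ is not constant on $U$. We have also shown that the open set of poles at which $\lambda_j^a$ is simple is dense.

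We return to the cluster issuing from $\lambda_0$. The discriminant
\[
\mathfrak D(a)=\prod_{1\le j<l\le N}\big(\lambda^a_{h+j}-\lambda^a_{h+l}\big)^2
\]
is real analytic near $0$ by Proposition \ref{p:branches}. It does not vanish identically, by the density just proved. Its zero set therefore has measure zero. The same holds near every pole and for every eigenvalue, and a countable covering gives (i).

The set of poles at which $\lambda^a_{h+j}=\lambda_0$ is closed and has empty interior, for each $j$. So $\det M\not\equiv0$ by Proposition \ref{p:branches}. Let $\mathfrak m_j(a)$ be the sum of the squared moduli of the $j\times j$ minors of $M(a)$ in an orthonormal basis. This function is real analytic and not identically zero. It vanishes at $0$ to order $2o_j$, where $o_j$ is the least vanishing order of these minors. By the Cauchy--Binet formula, $\mathfrak m_j$ is the $j$-th elementary symmetric function of $\tau_1^2,\dots,\tau_N^2$. Hence $\mathfrak m_j^{1/2}$ is comparable to the product of the $j$ largest numbers $|\tau_l|$.

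Let $\Theta$ be the set of points of $\mathbb S^1$ at which the lowest homogeneous part of one of $\mathfrak D,\mathfrak m_1,\dots,\mathfrak m_N$ vanishes. This set is finite. If $a/|a|\in\mathcal K$ and $|a|$ is small, then $\mathfrak D(a)\ne0$ and $\mathfrak m_j(a)$ is comparable to $|a|^{2o_j}$. By Proposition \ref{p:branches}, statement (ii) holds with $\delta_j=o_j-o_{j-1}$, where $o_0=0$. Finally, $o_1=d$ by Lemma \ref{l:P}.
\end{proof}

\section{Examples and optimality of the exponent}\label{s:ex}

We use standard properties of Bessel functions, for which we refer to \cite{Watson}.

\begin{remark}[The disk]
Let $\Omega=D_1$, and let $\lambda_0=\kappa^2$ be a simple eigenvalue with $J_{n+\alpha}(\kappa)=0$. The eigenfunction is a multiple of $g_n$, so $m=\infty$. The matrix $\gamma^+$ is diagonal, and
\[
\gamma^+_{jj}=\frac{(-1)^{j+1}}{(j!)^2}\Big(\frac\kappa2\Big)^{2(j+1-\alpha)}\frac{J_{\alpha-1-j}(\kappa)}{J_{j+1-\alpha}(\kappa)},\qquad
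|y_n|^2=\frac{(\kappa/2)^{2(n+\alpha)}}{\pi\,(n!)^2J'_{n+\alpha}(\kappa)^2}.
\]
Theorem \ref{t:main} gives
\[
\lambda_a-\lambda_0=\frac{4\sin(\pi\alpha)\,J_{\alpha-1}(\kappa)}{\pi\,((n+1)!)^2\,J_{1-\alpha}(\kappa)\,J'_{n+\alpha}(\kappa)^2}\Big(\frac{\kappa|a|}2\Big)^{2n+2}+O(|a|^{2n+3}).
\]
If $J_{\alpha-1}(\kappa)=0$, then $J_{\alpha-2}(\kappa)\neq0$, so $s_+=2$ and $d=2n+4$.

For the first eigenvalue with $\alpha<\frac12$ we have $n=0$ and $J_{\alpha-1}(\kappa)=J_\alpha'(\kappa)<0<J_{1-\alpha}(\kappa)$. The center is then a nondegenerate local maximum. This cannot happen for a simple eigenvalue with half-integer circulation, where the leading term is harmonic.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t:optimal}]
Let $q=m+n+1$ and $\nu_0=-n-\alpha$, so that $\nu_0+q=m+1-\alpha$. We call $e^{i\nu\theta}$, with $\nu\in\Z-\alpha$, the mode $\nu$. In a domain invariant under the rotation by $2\pi/Q$, the operator $H_0$ decomposes according to the classes of modes modulo $Q$.

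The large zeros of $J_s$ are $(l+\frac s2-\frac14)\pi+o(1)$, with $l$ an integer. Since $2\alpha\notin\Z$, we can choose $\kappa>0$ with
\[
J_{n+\alpha}(\kappa)=0\ne J_{m+1-\alpha}(\kappa).
\]
The set $Z=\{\nu\in\Z-\alpha:J_{|\nu|}(\kappa)=0\}$ is finite. It contains $\nu_0$ but not $\nu_0+q$, and its elements have distinct moduli. Let $Q>2q$ be a large multiple of $q$, such that $Z\cup\{\nu_0+q\}\subset(-Q/2,Q/2)$. For small $\eps$ and $t$, the domain
\[
\Omega_{\eps,t}=\{re^{i\theta}:r<1+\eps\cos Q\theta+t\cos q\theta\}
\]
is smooth and convex. We pull it back to the disk by diffeomorphisms which respect the rotational symmetry and are the identity near $0$. This gives an analytic family of operators \cite[Chapter VII]{Kato}. An eigenvalue which is simple within its class thus depends analytically on the parameters, and so does a suitable eigenfunction, smoothly up to the boundary.

\smallskip\noindent{\bf Step 1: a simple eigenvalue for $t=0$.}
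For each $\nu\in Z$, the eigenvalue $\kappa^2$ of the disk is simple in the class of $\nu$ modulo $Q$. Write its continuation as $\kappa_\nu(\eps)^2$, where $\kappa_\nu(\eps)=\kappa+\kappa_1\eps+\kappa_2\eps^2+O(\eps^3)$. We follow Rayleigh's computation for nearly circular membranes \cite[Chapter IX]{Rayleigh}. The eigenfunction can be normalized as
\[
J_{|\nu|}(\kappa_\nu(\eps)r)e^{i\nu\theta}+\eps\sum_\pm b_\pm J_{Q\pm\nu}(\kappa r)e^{i(\nu\pm Q)\theta}+O(\eps^2),
\]
where the remainder does not contain the mode $\nu$. At first order, the boundary condition gives $\kappa_1=0$ and $b_\pm J_{Q\pm\nu}(\kappa)=-\frac\kappa2J'_{|\nu|}(\kappa)$. At second order, its component along the mode $\nu$ gives
\[
\kappa_2J'_{|\nu|}(\kappa)+\frac{\kappa^2}4J''_{|\nu|}(\kappa)+\frac\kappa2\sum_\pm b_\pm J'_{Q\pm\nu}(\kappa)=0 .
\]
Since $J''_{|\nu|}(\kappa)=-J'_{|\nu|}(\kappa)/\kappa$, we obtain
\[
\kappa_2=\frac\kappa4\big(1+\Lambda(Q+\nu)+\Lambda(Q-\nu)\big),\qquad\Lambda(s)=\frac{\kappa J_s'(\kappa)}{J_s(\kappa)} .
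\]
By \eqref{eq:series}, $\Lambda(s)=s-\kappa^2/(2s)+O(|s|^{-2})$ for complex $s$ with large real part. Cauchy's estimates give $\Lambda''(s)=-\kappa^2s^{-3}+O(s^{-4})<0$ for large real $s$. If $Q$ is large, $\kappa_2$ is therefore a strictly decreasing function of $|\nu|$ on $Z$. It follows that $\kappa_{\nu_0}(\eps)^2$ is a simple eigenvalue in $\Omega_{\eps,0}$ for all small $\eps\ne0$. Its eigenfunction $u$ tends to a nonzero multiple of $g_n$ as $\eps\to0$, so $y_n(u)\ne0$.

\smallskip\noindent{\bf Step 2: the coefficient $x_m$.}
Fix a small $\eps\neq0$. For small $t$, the eigenvalue $\lambda$ found in Step 1 remains simple in $\Omega_{\eps,t}$, and still $y_n\neq0$. The eigenfunction belongs to the class of $\nu_0$ modulo $q$. Hence $x_l=0$ for $l<m$ and $y_l=0$ for $l<n$.

At $t=0$, the derivative $\dot u$ with respect to $t$ has finite energy and satisfies
\[
(-\Delta-\lambda)\dot u=\dot\lambda u\quad\text{in }\Omega_{\eps,0},\qquad\dot u=-\cos(q\theta)\,\partial_ru\quad\text{on }\partial\Omega_{\eps,0}.
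\]
Let $v$ be its component in the class of $\nu_0+q$ modulo $Q$. As $Q>2q$, the function $v$ is a finite energy solution with boundary values $-\frac12e^{iq\theta}\partial_ru$. The disk does not have the eigenvalue $\kappa^2$ in this class. So, as $\eps\to0$, the function $v$ converges to the solution of the corresponding problem in the disk, which is a nonzero multiple of $f_m$.

If $\eps$ was chosen small enough, the Fourier coefficient of the eigenfunction along the mode $m+1-\alpha$, on a small fixed circle, thus has a nonzero derivative at $t=0$. Therefore $x_m\ne0$ for small $t\neq0$, and the pair $(m,n)$ is realized.

\smallskip
For the last statement we may assume $\alpha<\frac12$. We take $m=n=-k$ if $k\le0$, and $(m,n)=(k-1,k)$ if $k\ge1$. The vanishing order is then $|\alpha-k|$, and $d=d_*$ by Corollary \ref{c:simple}.
\end{proof}

\end{document}
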